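\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\tr{{\rm tr}}
\def\Area{{\rm Area}}
\def\bz{{\mathbf j}}

\title[Sums of eigenvalues]{Sums of eigenvalues for curved membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether Kr\"oger's inequality for sums of eigenvalues of a flat
membrane extends to arbitrary metrics on the two-sphere, as its consequence
$\lambda_k\Area\leq 8\pi k$ is known to do. It does not. It fails for the
first four eigenvalues of a sphere of revolution, and it fails by a fixed
factor, for all large $k$, in every conformal class on every compact orientable
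surface. In the other direction we prove an explicit upper bound for the sum of
the first $k$ eigenvalues, valid in every genus. Its leading coefficient does
not depend on the genus, and is strictly smaller than the one obtained by adding
up the sharp bounds for the individual eigenvalues. The proof uses the
osculating flag of a projective embedding of large degree, put in balanced
position by minimizing a log-determinant functional.
\end{abstract}

\maketitle

\section*{Introduction}

The spectrum of a compact Riemannian surface $(M,g)$ is tied to its area by
Weyl's law. Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues
of the Laplacian, with the Neumann condition if $M$ has a boundary, and put
$$
\Lambda_j(g)=\lambda_j\,\Area(M,g),\qquad
S_k(g)=\Lambda_0(g)+\dots+\Lambda_{k-1}(g).
$$
For a fixed metric one has $S_k\sim 2\pi k^2$ as $k\to\infty$. When $M$ is a
domain of the Euclidean plane, Kr\"oger \cite{Kr} proved that this asymptotic
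value is an upper bound,
\begin{equation}\label{kroger}
S_k\,\leq\, 2\pi k^2\qquad\text{for all } k\geq 1 .
\end{equation}
Since $k\Lambda_k\leq S_{2k}$, it follows that
\begin{equation}\label{eightpi}
\Lambda_k\,\leq\, 8\pi k .
\end{equation}

\medskip

The proof of \eqref{kroger} relies on plane waves, but its consequence
\eqref{eightpi} has nothing to do with flatness. It holds for every metric on
the two-sphere. This is due to Hersch \cite{He} for $k=1$, to Nadirashvili
\cite{Na} and Petrides \cite{Pe1} for $k=2$, and to Karpukhin, Nadirashvili,
Penskoi and Polterovich \cite{KNPP} for all $k$. It is therefore natural to ask
whether \eqref{kroger} itself holds for every metric on the sphere, which would
explain why the two constants agree.

The obvious test cases support a positive answer. For $k=2$ the inequality
\eqref{kroger} is Hersch's theorem. The round sphere satisfies \eqref{kroger},
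with equality for $k=l(l+1)$: on the interval $l^2\leq k\leq (l+1)^2$ its sum
$S_k$ is the tangent line to the parabola $2\pi k^2$ at that point. A disjoint
union of $n$ equal round spheres, which is the degenerate extremal of
\eqref{eightpi}, also satisfies \eqref{kroger}, with equality for $k=2n$.

\medskip

As far as we know, the best available bound for $S_k$ over all metrics on the
sphere is the one obtained by adding up \eqref{eightpi},
\begin{equation}\label{added}
S_k\,\leq\,4\pi k(k-1).
\end{equation}
In genus $\gamma$ one can add up the bounds of Korevaar \cite{Ko} and
Hassannezhad \cite{Ha}, whose constants are large, or the bound
$\Lambda_k\leq 8\pi k\lfloor(\gamma+3)/2\rfloor$ of \cite{KNPP2}, which extends
that of Yang and Yau \cite{YY}. The versions of \eqref{kroger} for manifolds
given in \cite{St} and \cite{EHIS} either assume homogeneity or involve further
quantities attached to the metric.

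\medskip

In this paper we show that the truth lies strictly between \eqref{kroger} and
\eqref{added}. Surfaces are assumed compact, connected and orientable, and
$\bz=3.8317\ldots$ denotes the first positive zero of the Bessel function $J_1$.
Our first result, Theorem \ref{thmupper}, is that for every metric on a surface
of genus $\gamma$, with or without boundary, and for every $k\geq2$,
\begin{equation}\label{mainupper}
S_k\,\leq\,\frac{\pi\bz^2}{4}\Big(k^2+\frac23(\gamma-1)k\Big).
\end{equation}
Here $\bz^2/4=3.670\ldots<4$. On the sphere \eqref{mainupper} improves on
\eqref{added} for all $k\geq 5$, although each of the inequalities added up in
\eqref{added} is sharp.

\medskip

Our second result, Theorem \ref{thmlower}, answers the above question in the
negative. There is a smooth metric of revolution on the sphere with
$S_4>1.026\cdot 32\pi$. Moreover, in every conformal class $[g]$ on every
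surface,
\begin{equation}\label{mainlower}
\sup_{g'\in[g]}S_k(g')\,\geq\,1.026\cdot 2\pi\,(k-4)^2\qquad\text{for all } k\geq 5 .
\end{equation}
The optimal constant $C$ in the inequality $S_k\leq Ck^2$ on the sphere thus
satisfies
$$
2.05\,\pi\,<\,C\,<\,3.68\,\pi .
$$
We do not determine its value, and we do not expect either bound to be sharp.

\medskip

The proof of \eqref{mainupper} occupies \S\S\ref{sectflags}--\ref{sectupper}.
It follows the averaging scheme of \cite{Kr} and \cite{EHIS}, with the plane
waves replaced by the entries of a positive matrix-valued function $F$. This
function is a weighted sum of the projections onto the osculating spaces of a
holomorphic curve in a projective space of large dimension. Its eigenvalues and
its energy are unchanged by projective transformations, and one such
transformation makes its mean value a scalar. Balanced holomorphic maps were
used to bound $\lambda_1$ by Bourguignon, Li and Yau \cite{BLY}. The idea of
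adding osculating spaces of low order, again for $\lambda_1$, is due to Ros
\cite{Ro1,Ro2} and to Karpukhin and Vinokurov \cite{KV}. Here the number of
osculating spaces is proportional to the dimension, and the balancing serves a
different purpose: together with the positivity of $F$, it bounds all the Fourier
coefficients of $F$ at once.

The lower bounds are proved in \S\ref{sectlower}, by opening a small neck between
two spheres. This gains an inverse logarithm of the size of the neck and loses
only a power of it. The same mechanism was used by Petrides \cite{Pe2} for
combinations of $\lambda_1$ and $\lambda_2$. The explicit integrals are collected
in \S\ref{sectcalc}.

\tableofcontents

\section{Osculating flags on a Riemann surface}\label{sectflags}

The material of this section is classical (cf.\ \cite[\S 2.4]{GH}). We include
the short proofs in order to fix the constants.

\subsection{Notations}\hfill\medskip

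Let $X$ be a closed Riemann surface of genus $\gamma$. In a holomorphic
coordinate $z=x+iy$ we write $\partial=\frac12(\partial_x-i\partial_y)$ and
$\Delta=\partial_x^2+\partial_y^2=4\partial\bar\partial$. Matrices carry the
Hilbert--Schmidt norm $\|B\|^2=\tr(B^*B)$. The energy of a function $F$ on $X$
with values in Hermitian matrices is the conformally invariant integral
\begin{equation}\label{energy}
E(F)=\int_X\big(\|\partial_xF\|^2+\|\partial_yF\|^2\big)\,dx\,dy
=4\int_X\|\partial F\|^2\,dx\,dy .
\end{equation}

Fix an integer $N\geq\gamma+2$ and a holomorphic line bundle $L$ of degree
$N+\gamma-1$. By the Riemann--Roch theorem $\dim H^0(X,L)=N$. In a local
trivialization, a basis of $H^0(X,L)$ is a holomorphic function $s(z)$ with
values in $\C^N$. We put
$$
W_r(z)={\rm span}\big(s,s',\dots,s^{(r-1)}\big),\qquad
\sigma_r=s\wedge s'\wedge\dots\wedge s^{(r-1)} .
$$
The canonical bundle of $X$ is denoted by $K$.

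\begin{lem}\label{lemflag}
Let $1\leq r\leq N-\gamma$. Then $\sigma_r$ is a nowhere vanishing holomorphic
section of $L_r\otimes\wedge^r\C^N$, where $L_r=L^r\otimes K^{r(r-1)/2}$ has
degree
\begin{equation}\label{degree}
d_r=r\big(N+(\gamma-1)r\big).
\end{equation}
In particular $W_r$ is a holomorphic subbundle of rank $r$ of $X\times\C^N$.
\end{lem}

\proof
Multiplying $s$ by a holomorphic function multiplies $\sigma_r$ by the $r$-th
power of that function. A change of coordinate multiplies $\sigma_r$ by the power
$r(r-1)/2$ of its derivative. This identifies $L_r$, whose degree is
$r(N+\gamma-1)+r(r-1)(\gamma-1)=d_r$.

For $p\in X$ the bundle $L(-rp)$ has degree at least $2\gamma-1$, so its space of
sections has dimension $N-r$. Hence the map sending a section of $L$ to its
$(r-1)$-jet at $p$ has rank $r$. This means that $\sigma_r(p)\neq0$.
\endproof

\subsection{Energy of the flag}\hfill\medskip

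For $G\in SL(N,\C)$ let $\Pi_r^G(z)$ be the orthogonal projection of $\C^N$ onto
$GW_r(z)$. We also write $G$ for the induced operator on $\wedge^r\C^N$.

\begin{lem}\label{lemenergy}
For $1\leq r\leq N-\gamma-1$ the range of $\partial\Pi^G_r$ is contained in
$GW_{r+1}\ominus GW_r$, and $E(\Pi_r^G)=4\pi d_r$.
\end{lem}

\proof
Let $Z$ be the $N\times r$ matrix with columns $Gs,\dots,Gs^{(r-1)}$, so that
$\Pi=\Pi_r^G=Z(Z^*Z)^{-1}Z^*$. Since $\partial Z^*=0$, one has
$$
\partial\Pi=(1-\Pi)\,Z'\,(Z^*Z)^{-1}Z^* .
$$
The columns of $Z'$ lie in $GW_{r+1}$, which gives the first statement. Next,
$\det Z^*Z=|G\sigma_r|^2$ and
$$
\partial\bar\partial\log\det Z^*Z
=\tr\big((Z^*Z)^{-1}Z'^*(1-\Pi)Z'\big)=\|\partial\Pi\|^2 .
$$
Thus the integrand of $E(\Pi)$ is $\Delta\log|G\sigma_r|^2\,dx\,dy$. This is
$4\pi$ times the Chern form of the Hermitian metric $|G\sigma_r|^{-2}$ on $L_r$,
and its integral is $4\pi d_r$.
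\endproof

We now fix numbers $c_r\geq0$, for $1\leq r\leq N-\gamma-1$, not all zero, and
define
\begin{equation}\label{defF}
F_G=\sum_r c_r\,\Pi_r^G,\qquad
f_i=\sum_{r\geq i}c_r\quad(1\leq i\leq N).
\end{equation}

\begin{prop}\label{propF}
For every $G$ and at every point of $X$, the matrix $F_G$ is positive
semidefinite with eigenvalues $f_1,\dots,f_N$. Moreover
\begin{equation}\label{energyF}
E(F_G)=4\pi\sum_r c_r^2\,d_r .
\end{equation}
\end{prop}

\proof
The first statement holds because the spaces $GW_r$ are nested. By Lemma
\ref{lemenergy} the matrices $\partial\Pi_r^G$ have mutually orthogonal ranges,
so they are orthogonal for the Hilbert--Schmidt product. Together with
\eqref{energy} this gives $E(F_G)=\sum c_r^2E(\Pi_r^G)$.
\endproof

\section{Log-determinant functional and balanced flags}\label{sectbal}

By Proposition \ref{propF} the choice of $G$ costs nothing. We use it to adapt
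$F_G$ to a given measure, by the variational method of Kempf and Ness \cite{KN}.

\subsection{Variation of the functional}\hfill\medskip

Fix a smooth conformal metric on $X$, and let $\cG$ be its Green function,
shifted by a constant so that $\cG\geq0$. If $\Delta\phi\,dx\,dy$ is a finite
measure $\nu$, and $\bar\phi$ is the mean value of $\phi$, then
\begin{equation}\label{green}
\phi(p)=\bar\phi-\int_X\cG(p,q)\,d\nu(q).
\end{equation}
The shift does not affect this formula, because $\nu(X)=0$.

\begin{defn}{\rm A probability measure $\mu$ on $X$ is called {\em admissible}
if the integral $\int\cG(p,q)\,d\mu(p)$ is bounded as a function of $q$.}
\end{defn}

The singularity of $\cG$ is logarithmic. So a probability measure with bounded
density with respect to area, or with respect to arc length on a compact smooth
curve, is admissible. For an admissible $\mu$ we consider the functional
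\begin{equation}\label{psi}
\Psi(G)=\sum_r c_r\int_X\log\frac{|G\sigma_r|^2}{|\sigma_r|^2}\,d\mu ,
\qquad G\in SL(N,\C).
\end{equation}
The quotient under the logarithm is the determinant of the compression of $G^*G$
to $W_r$. It is a smooth positive function on $SL(N,\C)\times X$.

\begin{lem}\label{lemgrad}
For every traceless Hermitian matrix $B$ one has
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Psi(e^{\varepsilon B}G)
=2\,\tr\Big(B\int_X F_G\,d\mu\Big).
$$
\end{lem}

\proof
With $Z$ as in the proof of Lemma \ref{lemenergy}, the derivative of
$\log\det(Z^*e^{2\varepsilon B}Z)$ at $\varepsilon=0$ is
$2\,\tr((Z^*Z)^{-1}Z^*BZ)=2\,\tr(B\,\Pi_r^G)$.
\endproof

\subsection{Existence of a minimum}\hfill\medskip

\begin{prop}\label{propbal}
If $\mu$ is admissible, there is a $G\in SL(N,\C)$ such that
\begin{equation}\label{balanced}
\int_XF_G\,d\mu=\frac{\tau}{N}\,I,\qquad\text{where}\quad \tau=f_1+\dots+f_N .
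\end{equation}
\end{prop}

\proof
By Lemma \ref{lemgrad}, at a minimum of $\Psi$ the left hand side of
\eqref{balanced} is a scalar, and its trace is $\tau$. It is therefore enough to
prove that $\Psi(G)\to\infty$ when $G$ leaves every compact set.

Write $G=U'e^hU$, with $U,U'$ unitary and $h={\rm diag}(h_1,\dots,h_N)$, where
$h_1\geq\dots\geq h_N$ and $\sum h_i=0$. Fix $r$, and let $w_U$ be the Wronskian
of the first $r$ components of $Us$. It is the first Pl\"ucker coordinate of
$U\sigma_r$, so that
\begin{equation}\label{plucker}
\log\frac{|G\sigma_r|^2}{|\sigma_r|^2}\,\geq\,2(h_1+\dots+h_r)+\phi_U,
\qquad \phi_U=\log\frac{|w_U|^2}{|\sigma_r|^2}.
\end{equation}
For the first term on the right one has
\begin{equation}\label{gap}
h_1+\dots+h_r=\frac1N\sum_{i\leq r<l}(h_i-h_l)\,\geq\,\frac{h_1-h_N}{N}.
\end{equation}

We claim that $\int\phi_U\,d\mu$ is bounded below uniformly in $U$. The Wronskian
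of linearly independent holomorphic functions is not identically zero. Hence
$w_U$ is a nonzero section of $L_r$, with zeros $q_1,\dots,q_{d_r}$ counted with
multiplicity. The function $U\mapsto\max_X|w_U|/|\sigma_r|$ is continuous and
positive on the unitary group, so $\max_X\phi_U$ is bounded below. By
\eqref{green},
$$
\phi_U=\bar\phi_U+b_r-4\pi\sum_{i=1}^{d_r}\cG(\,\cdot\,,q_i),
$$
where $b_r$ is the Green potential of the smooth form
$\Delta\log|\sigma_r|^2\,dx\,dy$. The function $b_r$ is bounded and independent of
$U$. Since $\cG\geq0$, we get $\bar\phi_U\geq\max\phi_U-\max b_r$, which is
bounded below. Integrating the last display against the admissible measure $\mu$
proves the claim.

Now \eqref{plucker} and \eqref{gap} give
$\Psi(G)\geq\frac2N(h_1-h_N)\sum c_r-{\rm const}$, as required.
\endproof

\section{Riesz means and sums of eigenvalues}\label{sectupper}

Let $(M,g)$ be a surface of genus $\gamma$. By attaching a disc to each boundary
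component and extending the metric, we regard $M$ as a part of a closed Riemann
surface $X$ of genus $\gamma$. Let $\mu$ be the area measure of $(M,g)$,
normalized to have total mass one. It is admissible. We choose real
eigenfunctions $u_j$ forming an orthonormal basis of $L^2(\mu)$. The energy of
$u_j$ over $M$ is then $\Lambda_j$.

\subsection{Fourier coefficients of a balanced flag}\hfill\medskip

\begin{lem}\label{lembessel}
Let $F=F_G$ satisfy \eqref{balanced}, and put $\hat F_j=\int F\,u_j\,d\mu$. Then
$\|\hat F_j\|^2\leq\tau^2/N$ for every $j$.
\end{lem}

\proof
Let $B$ be Hermitian. Since $F\geq0$, the Cauchy--Schwarz inequality for the
matrices $F^{1/2}$ and $BF^{1/2}$ gives, at every point,
$$
\big(\tr(BF)\big)^2\leq\tr(F)\,\tr(B^2F)=\tau\,\tr(B^2F).
$$
Integrating and using \eqref{balanced}, one gets
$$
\big(\tr(B\hat F_j)\big)^2=\Big(\int u_j\,\tr(BF)\,d\mu\Big)^2
\leq\int\big(\tr(BF)\big)^2d\mu\leq\frac{\tau^2}{N}\,\|B\|^2 .
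$$
It remains to take $B=\hat F_j$.
\endproof

\begin{thm}\label{thmriesz}
Let $f\in C^1[0,1]$ be nonincreasing, equal to zero near $1$, and not identically
zero. Then for every real $\zeta$
\begin{equation}\label{riesz}
\sum_{j\geq0}(\zeta-\Lambda_j)_+\;\geq\;
\frac{\displaystyle \zeta\int_0^1f^2\,dt
-4\pi\int_0^1t\big(1+(\gamma-1)t\big)f'(t)^2\,dt}
{\displaystyle\Big(\int_0^1f\,dt\Big)^2}\,.
\end{equation}
\end{thm}

\proof
Put $c_r=f(\frac{r-1}N)-f(\frac rN)\geq0$. For $N$ large these numbers vanish when
$r\geq N-\gamma$, and in \eqref{defF} one has $f_i=f(\frac{i-1}N)$. Let $F=F_G$ be
given by Proposition \ref{propbal}. We expand each entry of $F|_M$ in the basis
$(u_j)$. The energy over $M$ is at most the energy over $X$, so Proposition
\ref{propF} gives
$$
\sum_j\|\hat F_j\|^2=\sum_if_i^2,\qquad
\sum_j\Lambda_j\|\hat F_j\|^2\leq4\pi\sum_rc_r^2d_r .
$$
Hence, by Lemma \ref{lembessel},
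\begin{equation}\label{finiteN}
\zeta\sum_if_i^2-4\pi\sum_rc_r^2d_r
\,\leq\,\sum_j(\zeta-\Lambda_j)\|\hat F_j\|^2
\,\leq\,\frac{\tau^2}N\sum_j(\zeta-\Lambda_j)_+ .
\end{equation}
We divide by $N$ and let $N\to\infty$. Then $\tau/N\to\int f$ and
$\frac1N\sum f_i^2\to\int f^2$. By \eqref{degree},
$$
\frac1N\sum_rc_r^2d_r
=\frac1N\sum_r(Nc_r)^2\,\frac rN\Big(1+(\gamma-1)\frac rN\Big)
\longrightarrow\int_0^1t\big(1+(\gamma-1)t\big)f'(t)^2\,dt .
$$
Thus \eqref{riesz} is the limit of \eqref{finiteN}.
\endproof

\subsection{The upper bound}\hfill\medskip

For $\gamma=1$, the right hand side of \eqref{riesz} involves the $L^1$ norm, the
$L^2$ norm and the energy of the radial function $f(\pi|x|^2)$ on $\R^2$. These
are the three quantities compared by Nash's inequality. We therefore take for $f$
the extremal profile of that inequality, found by Carlen and Loss \cite{CL}.

\begin{thm}\label{thmupper}
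For every surface $(M,g)$ of genus $\gamma$ and every $k\geq2$,
$$
S_k(g)\,\leq\,\frac{\pi\bz^2}{4}\Big(k^2+\frac23(\gamma-1)k\Big).
$$
\end{thm}

\proof
For $0<a<1$ let
\begin{equation}\label{profile}
f(t)=J_0\big(\bz\sqrt{t/a}\,\big)-J_0(\bz)\quad\text{for } t\leq a,
\qquad f(t)=0\quad\text{for } t\geq a .
\end{equation}
The function $J_0$ is even and entire, and $J_0'=-J_1$ is negative on $(0,\bz)$
and zero at $\bz$. Hence $f$ is $C^1$ and nonincreasing. With $b=-J_0(\bz)>0$, the
calculation of \S\ref{subbessel} gives
\begin{equation}\label{fourint}
\int_0^1 f=ab,\quad \int_0^1 f^2=2ab^2,\quad
\int_0^1 tf'^2=\frac{\bz^2b^2}4,\quad \int_0^1 t^2f'^2=\frac{a\,\bz^2b^2}{12}.
\end{equation}
Theorem \ref{thmriesz} now reads
\begin{equation}\label{riesz2}
\sum_j(\zeta-\Lambda_j)_+\;\geq\;\frac{2\zeta}a-\frac{\pi\bz^2}{a^2}
-\frac{\pi\bz^2(\gamma-1)}{3a}\,,
\end{equation}
and this remains true for $a=1$ by continuity. Take $a=2/k$ and
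$\zeta=\Lambda_k$. The left hand side of \eqref{riesz2} is then $k\zeta-S_k$, and
the terms $k\zeta$ on the two sides cancel.
\endproof

\section{Failure of Kr\"oger's inequality}\label{sectlower}

\subsection{Two spheres joined by a neck}\hfill\medskip

We identify the sphere minus its poles with the cylinder $\R\times\R/2\pi\Z$. For
any $T$, the metric $w(t)(dt^2+d\theta^2)$ with $w(t)=\cosh^{-2}(t-T)$ is that of
the round unit sphere. Its first positive eigenvalue is $2$. Applying this to
functions of the form $v(t)$ and $v(t)e^{i\theta}$ gives
\begin{equation}\label{round}
\int_\R|v'|^2\geq2\,\min_{c\in\C}\int_\R|v-c|^2w,\qquad
\int_\R\big(|v'|^2+|v|^2\big)\geq2\int_\R|v|^2w .
\end{equation}
For $T>0$ let
$$
g_T=w(|t|)\,(dt^2+d\theta^2).
$$
This is the double of the large spherical cap $\{t\geq0\}$. It is a continuous
metric on the sphere, of area $8\pi/(1+e^{-2T})$. We put
$$
\ell=\log(1+e^{2T}),\qquad
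\beta=\Big(\frac12+e^{-2T}\Big(\ell-\frac1{1+e^{-2T}}\Big)\Big)^{-1}.
$$

\begin{lem}\label{lemneck}
One has $\lambda_2(g_T)\geq\beta$ and $\lambda_1(g_T)\geq\min(\beta,1/\ell)$.
\end{lem}

\proof
We use the following two integrals, evaluated in \S\ref{subneck}:
\begin{equation}\label{twoint}
\int_0^\infty t\,w(t)\,dt=\ell,\qquad
\frac12\int_0^\infty e^{-2t}w(t)\,dt=\frac1\beta-\frac12 .
\end{equation}
In particular $\beta<2$. The eigenvalue problem splits according to the angular
mode $e^{im\theta}$ and the parity in $t$. In each sector the Rayleigh quotient is
$$
\int_0^\infty\big(|v'|^2+m^2|v|^2\big)\,dt\ \Big/\int_0^\infty|v|^2w\,dt ,
$$
with $v(0)=0$ in the odd sectors and no boundary condition in the even ones.

\smallskip

(i) Let $m\neq0$. The quotient is at least the lowest eigenvalue of the even sector
with $m=1$. The inverse of that eigenvalue is the norm, on $L^2(0,\infty)$, of the
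operator with kernel
$$
\sqrt{w(t)}\;\frac{e^{-|t-t'|}+e^{-t-t'}}2\;\sqrt{w(t')} .
$$
The part containing $e^{-|t-t'|}$ is a compression of the corresponding operator on
the whole line, whose norm is at most $\frac12$ by the second inequality in
\eqref{round}. The other part has rank one, and its norm is
$\frac12\int_0^\infty e^{-2t}w$. By \eqref{twoint} the quotient is at least $\beta$.

\smallskip

(ii) Let $m=0$, with either parity, and suppose that $\int_0^\infty vw=0$. Extend $v$
to $t<0$ by the constant $v(0)$. This does not change its energy, and
$\int_\R|v-c|^2w\geq\int_0^\infty|v|^2w$ for every $c$. By the first inequality in
\eqref{round} the quotient is at least $2$.

\smallskip

(iii) Let $m=0$ and $v(0)=0$. Then $|v(t)|^2\leq t\int_0^\infty|v'|^2$, so the
quotient is at least $1/\ell$.

\smallskip

By (i) and (ii), the Rayleigh quotient of $g_T$ is at least $\beta$ on a subspace of
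codimension two. If in the odd sector with $m=0$ we use (iii) in place of (ii), we
find that it is at least $\min(\beta,1/\ell)$ on a subspace of codimension one.
\endproof

\begin{prop}\label{propfour}
There is a smooth metric of revolution $g_*$ on $S^2$ with
$S_4(g_*)>1.026\cdot32\pi$.
\end{prop}

\proof
Take $T=4$. Since $e^{-8}<0.0003355$, one has $\ell<8.0004$ and
$\ell-(1+e^{-8})^{-1}<7.001$. It follows that
$$
1/\ell>0.1249,\qquad \beta>1/0.50235>1.9906,\qquad
\Area(g_T)>0.9996\cdot8\pi .
$$
Lemma \ref{lemneck} and $\lambda_3\geq\lambda_2$ give
$$
S_4(g_T)>(0.1249+2\cdot1.9906)\cdot0.9996\cdot8\pi>4.104\cdot8\pi=1.026\cdot32\pi .
$$
Approximate $g_T$ uniformly by smooth conformal metrics of revolution. By the min-max
principle the eigenvalues converge, and so does the area.
\endproof

\subsection{Transplantation to an arbitrary conformal class}\hfill\medskip

Let $S_k^*(M,[g])$ be the supremum of $S_k$ over the smooth metrics conformal to $g$.
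The next statement is the analogue, for sums, of a construction of Colbois and
El Soufi \cite{CE}.

\begin{prop}\label{proptrans}
Let $g_0$ be a smooth metric on $S^2$, and let $m,n\geq1$. For every surface $(M,g)$
and every $k\geq nm+1$ one has
$$
S_k^*(M,[g])\geq n^2\,S_m(g_0).
$$
\end{prop}

\proof
Let $D_\delta$ be the complement in $S^2$ of an open disc of radius $\delta$ in a fixed
conformal coordinate. We first check that its Neumann eigenvalues satisfy
\begin{equation}\label{liminf}
\liminf_{\delta\to0}\lambda_j(D_\delta,g_0)\geq\lambda_j(S^2,g_0).
\end{equation}
Consider a sequence $\delta\to0$ along which $\lambda_j(D_\delta,g_0)$ has a finite
limit $\lambda$. Extend the first $j+1$ orthonormal eigenfunctions harmonically into
the small disc. By scale invariance, this multiplies their energy by at most a constant
independent of $\delta$. The extensions are therefore bounded in $H^1(S^2)$, and a
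subsequence converges weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal.
By lower semicontinuity of the energy on each fixed $D_{\delta'}$, the Rayleigh quotient
is at most $\lambda$ on their span. This proves \eqref{liminf}.

Now choose $n$ disjoint closed coordinate discs in the interior of $M$, and let $Y$ be
the closure of their complement, which is connected. Each disc is conformally equivalent
to $D_\delta$, and we give it the metric $g_0$ of $D_\delta$. We give $Y$ the metric
$\eta g$ with $\eta>0$. The result is a conformal metric $\tilde g$ on $M$, whose
conformal factor is piecewise smooth and bounded between two positive constants.

By Neumann bracketing, the eigenvalues of $\tilde g$ are not smaller than those of the
disjoint union of $(Y,\eta g)$ and $n$ copies of $D_\delta$. The positive eigenvalues of
$(Y,\eta g)$ tend to infinity as $\eta\to0$. So for small $\eta$ the first $nm+1$
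eigenvalues of the union are $0$ together with $n$ copies of
$\lambda_0(D_\delta),\dots,\lambda_{m-1}(D_\delta)$. Since
$\Area(M,\tilde g)\geq n\,\Area(D_\delta,g_0)$, we obtain
$$
S_k(\tilde g)\geq n^2\,S_m(D_\delta,g_0).
$$
There are smooth conformal metrics $g'\leq\tilde g$ with area arbitrarily close to that of
$\tilde g$, and decreasing the conformal factor can only increase the eigenvalues. Hence
$S_k^*(M,[g])\geq S_k(\tilde g)$. We conclude by letting $\delta\to0$ and using
\eqref{liminf}.
\endproof

\begin{thm}\label{thmlower}
The inequality \eqref{kroger} fails on $S^2$ for $k=4$. For every surface $(M,g)$ and
every $k\geq5$,
$$
S_k^*(M,[g])\geq1.026\cdot2\pi\,(k-4)^2 .
$$
In particular \eqref{kroger} fails in every conformal class for all sufficiently large
$k$.
\end{thm}

\proof
The first statement is Proposition \ref{propfour}. For the second, apply Proposition
\ref{proptrans} with $g_0=g_*$, $m=4$ and $n=\lfloor(k-1)/4\rfloor\geq(k-4)/4$.
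\endproof

\section{Further remarks}

\subsection{The optimal constant}\hfill\medskip

Let $S_k^*(S^2)$ be the supremum of $S_k$ over all smooth metrics on the sphere, and let
$C=\sup_kS_k^*(S^2)/k^2$.

\begin{cor}
The sequence $S_k^*(S^2)/k^2$ converges to $C$, and
$$
2.052\,\pi\,<\,C\,\leq\,\frac{\pi\bz^2}4\,.
$$
For any conformal class on any surface, all limit points of the sequence
$S_k^*(M,[g])/k^2$ lie between $C$ and $\pi\bz^2/4$.
\end{cor}

\proof
Proposition \ref{proptrans} with $n=\lfloor(k-1)/m\rfloor$ gives, for every $m$,
$$
\liminf_{k\to\infty}\frac{S_k^*(M,[g])}{k^2}\geq\frac{S_m^*(S^2)}{m^2}.
$$
So this lower limit is at least $C$. For $M=S^2$ this proves the convergence. The
remaining inequalities follow from Proposition \ref{propfour} and Theorem \ref{thmupper}.
\endproof

\begin{rem}{\rm
Taking for $M$ a plane domain, one sees that \eqref{kroger} fails for free membranes of
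variable density, with the area replaced by the total mass. The bound \eqref{mainupper}
holds for them with $\gamma=0$, whatever the number of holes.}
\end{rem}

\subsection{Steklov eigenvalues}\hfill\medskip

In \S\ref{sectupper} the measure $\mu$ enters only through its admissibility and the
eigenfunction expansion. If $M$ has a boundary, we may take for $\mu$ the normalized arc
length on $\partial M$, and for $u_j$ the Steklov eigenfunctions. Then $\Lambda_j$ is the
$j$-th Steklov eigenvalue multiplied by the length of $\partial M$. The sum
$\sum\Lambda_j\|\hat F_j\|^2$ is the energy of the harmonic extension of
$F|_{\partial M}$, which is at most $E(F)$. Hence Theorems \ref{thmriesz} and
\ref{thmupper} hold without change for the normalized Steklov eigenvalues.

\section{Explicit calculations}\label{sectcalc}

\subsection{Bessel integrals}\label{subbessel}\hfill\medskip

The recurrence relations for Bessel functions give
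\begin{align*}
\big(xJ_1\big)'&=xJ_0, &
\Big(\frac{x^2}2\big(J_0^2+J_1^2\big)\Big)'&=xJ_0^2,\\
\Big(\frac{x^2}2\big(J_1^2-J_0J_2\big)\Big)'&=xJ_1^2, &
\Big(\frac{x^4}6\big(J_1^2+J_2^2\big)\Big)'&=x^3J_1^2 .
\end{align*}
At $x=\bz$ one has $J_1=0$ and $J_2=-J_0=b$. Therefore
\begin{align*}
\int_0^1J_0(\bz\rho)\,\rho\,d\rho&=0, &
\int_0^1J_0(\bz\rho)^2\rho\,d\rho&=\frac{b^2}2,\\
\int_0^1J_1(\bz\rho)^2\rho\,d\rho&=\frac{b^2}2, &
\int_0^1J_1(\bz\rho)^2\rho^3\,d\rho&=\frac{b^2}6 .
\end{align*}
In \eqref{profile} substitute $t=a\rho^2$. Then
$$
dt=2a\rho\,d\rho,\qquad f=J_0(\bz\rho)+b,\qquad
t\,f'(t)^2=\frac{\bz^2}{4a}\,J_1(\bz\rho)^2,
$$
and the four formulas \eqref{fourint} follow.

\subsection{Integrals on the cap}\label{subneck}\hfill\medskip

An integration by parts gives
$$
\int_0^\infty t\,w(t)\,dt=\int_0^\infty\big(1-\tanh(t-T)\big)\,dt=\log(1+e^{2T}).
$$
With $y=e^{2(t-T)}$ one has $w\,dt=2(1+y)^{-2}dy$, so that
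$$
\frac12\int_0^\infty e^{-2t}w(t)\,dt
=e^{-2T}\int_{e^{-2T}}^\infty\frac{dy}{y(1+y)^2}
=e^{-2T}\Big(\log(1+e^{2T})-\frac1{1+e^{-2T}}\Big).
$$
These are the two formulas \eqref{twoint}.

\end{document}
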